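# Counting Hacks for Gamma Matrices: Normal Forms of Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dimensional reductions of supergravity produce long sums of products of fermion bilinears. Collecting them requires control of Fierz identities, of Fermi statistics, and of identities that hold only in the given dimension. For the quartic terms of D=11 supergravity, Fischbacher handles all three by accumulating 428,761,520 explicit coefficients.

This work obtains an exact normal form for such Spin(10)-invariant sums with 3,784 memory cells, constant work per term, and fewer than 400,000 further multiply-adds. For any fixed number $k$ of bilinears in $n$ dimensions, the method uses $O(n^{k(k-1)/2})$ cells and $O(n)$ sweeps over them. We prove that this number of cells is optimal up to a constant factor. We also count the independent quartic terms in every even dimension $n\ge4$. For D=11 supergravity there are 38.

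## Introduction

When supergravity is reduced to the time direction, the four-fermion part of the Hamiltonian carries information about hidden Kac-Moody symmetries [1], [2]. To make the D=11 case tractable, Fischbacher [3] stores gamma matrices as signed permutations, loops over all index values, and keeps one cell for each of the $\binom{320}{4}$ quartic monomials. This takes about 1.6 GiB and under three minutes, and it detects every identity between the input terms. Its cost is exponential in the dimension, however, and sextic terms in D=11 would already need $1.4\times10^{12}$ cells.

The alternatives are symbolic. Packages such as GAMMA [4] and FieldsX [5] perform Fierz rearrangements. Systematic reductions use decomposition into irreducible representations [5], [6] or large linear systems [7]. Multi-term tensor symmetries are treated by group averaging [8] or Young projectors [9], and dimension-independent four-fermion structures are classified in [10]. We know of no earlier complete normal form with cost bounds comparable to those below. Dense row reduction among candidate terms would need the square of our number of cells.

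Several of our ingredients are classical. Grassmann generating functions for antisymmetrized gamma matrices go back to [11], [12]. The description of the invariants is part of skew Howe duality [13]. The role of $\sum_a\gamma_a\otimes\gamma_a$ on tensor powers of spinors is due to Hasegawa and Wenzl [14], [15].

What we add is an algorithm that imposes all identities on the whole Hamiltonian at once, in $O(n)$ sparse sweeps over an array, together with a matching lower bound on memory and the exact quartic count. All our costs are derived operation counts; no implementation or timing is reported. Background facts and the two counting proofs are in the appendix.

## Generic form of the Hamiltonian

Let $n\ge4$ be even, and let $\gamma_1,\dots,\gamma_n$ be Hermitian gamma matrices of size $2^{n/2}$. For $S\subseteq\{1,\dots,n\}$, write $\gamma_S$ for the product in increasing order. Put

$$\omega=\gamma_1\cdots\gamma_n,\qquad \sigma(d)=(-1)^{d(d-1)/2},\qquad \kappa=(-1)^{n/2},\qquad \varepsilon=\cos\tfrac{\pi n}{4}+\sin\tfrac{\pi n}{4}.$$

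Then $\omega^2=\kappa$ and $\varepsilon=\pm1$. Charge conjugation provides a nondegenerate bilinear form on spinors with

$$(\gamma_au,u')=(u,\gamma_au'),\qquad (u',\gamma_Su)=\varepsilon\,\sigma(|S|)\,(u,\gamma_Su').\tag{1}$$

The components of the vector-spinor $\Psi_a$ are independent anticommuting variables, and $\Phi=\gamma_a\Psi_a$ is its gamma trace. A *term* is a coefficient times $k$ bilinears

$$(\chi,\gamma^{a_1\dots a_d}\chi'),\qquad \chi,\chi'\in\{\Psi_b,\ \omega\Psi_b,\ \Phi,\ \omega\Phi\},$$

with all vector indices contracted in pairs. We specify the contractions by the number of indices joining each two factors, the indices being written in a fixed order.

The problem of [3] is the case $n=10$, $k=2$. There $(u,u')=u^Tu'$ and $\Gamma^0=\pm\omega$. We take the auxiliary spinor of [3] to be covariant, that is, a combination of $\Phi$ and $\omega\Phi$.

A *normal form* rewrites a sum of terms as an equal sum of terms, so that two inputs give the same output exactly when they are equal as polynomials in $\Psi$. Throughout, $k\ge2$ is fixed, $m=k(k-1)/2$, and implied constants depend only on $k$.

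**Theorem 1.** *A sum of $\tau$ terms can be brought to a normal form with $O(\tau+n^{m+1})$ arithmetic operations on $O(n^m)$ cells. For $n=10$ and $k=2$, it suffices to use 3,784 cells, a bounded number of updates per term, and fewer than $4\times10^5$ further multiply-adds on coefficients.*

**Theorem 2.** *The terms span the space of Spin($n$)-invariant polynomials of degree $2k$ in $\Psi$. The dimension of this space is $\mathcal N_k(n)=\Theta(n^m)$.*

Any scheme whose cells depend linearly on the input needs at least $\mathcal N_k(n)$ cells. Any encoding at all needs $\mathcal N_k(n)$ bits to distinguish the subset sums of a basis of terms. So the exponent $m$ in Theorem 1 cannot be lowered.

**Theorem 3.** *Let $\nu=0,-1,1$ for $n\equiv0,2,4\pmod 6$, respectively. Then*

$$\mathcal N_2(n)=\tfrac1{24}\left(119n-177+15\kappa-30\varepsilon+24\varepsilon\kappa-32\nu\right).$$

*For $n=4,6,8,10,12$, this is $12,24,34,38,53$.*

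We now develop the algorithm one observation at a time.

### Gamma Matrices as Bit Matrices

Number the fermions of a term by *slots* $s=1,\dots,2k$. Replacing $\Psi_a$ in slot $s$ by $v_s^au_s$, with a commuting vector $v_s$ and spinor $u_s$, gives a multilinear form. Two sums of terms are equal as polynomials exactly when their forms agree after antisymmetrization over the slots.

Let $N=3k$. Introduce anticommuting variables $\theta_i^a$, with *rows* $i=1,\dots,N$ and *directions* $a=1,\dots,n$. We identify

$$\theta_1^{S_1}\cdots\theta_k^{S_k}\,\theta_{k+1}^{a_1}\cdots\theta_{3k}^{a_{2k}}\quad\longleftrightarrow\quad\prod_{i=1}^k(u_{2i-1},\gamma_{S_i}u_{2i})\prod_{s=1}^{2k}v_s^{a_s},\tag{2}$$

where $\theta_i^S$ is a product in increasing order. The left side is an $N\times n$ bit matrix whose last $2k$ rows, the *vector rows*, have one bit set each. The right sides are a basis of all multilinear forms, and the identification respects Spin($n$).

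Let $d_i$ be the degree in row $i$, let $\partial_i^a=\partial/\partial\theta_i^a$, and put $\eta_i=(-1)^{d_1+\dots+d_i}$. By (1), inserting $\gamma_a$ in slot $2i-1$ or $2i$ multiplies $\gamma_{S_i}$ from the left or the right. Under (2), these insertions are

$$\gamma_a^{(2i-1)}=(\theta_i^a+\partial_i^a)\,\eta_{i-1},\qquad \gamma_a^{(2i)}=(\theta_i^a-\partial_i^a)\,\eta_i.\tag{3}$$

We write $\omega_s$ for the insertion of $\omega$ in slot $s$. Insertions in different slots commute.

### Representing Symbolic Expressions

Instead of enumerating bit matrices, we record how many indices join each pair of rows. Let $R$ be the polynomial ring in commuting variables $z_{ij}=-z_{ji}$, $1\le i,j\le N$. Define a homomorphism by

$$\operatorname{ev}z_{ij}=\sum_a\theta_i^a\theta_j^a .$$

Let $\mathcal A\subset R$ be spanned by the monomials with $d_i\le n$ for $i\le k$ and $d_i=1$ for $i>k$. Monomials with some $d_i>n$ evaluate to zero, and we drop them from results.

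A monomial of $\mathcal A$ is addressed by $m$ exponents between $0$ and $n$, together with the partner of each vector row. An element of $\mathcal A$ is thus an array of $O(n^m)$ cells. By a *sweep* we mean applying an operator that sends each monomial to $O(1)$ monomials, computable in constant time.

**Observation 1.** *The form of a term is a product of operators $\omega_s$ applied to $\operatorname{ev}f$, where $f\in\mathcal A$ has $O(1)$ monomials and is found in constant time. Every Spin($n$)-invariant form is uniquely $F_0+\omega_1F_1$ with $F_0,F_1\in\operatorname{ev}\mathcal A$.*

*Proof.* First suppose there is no $\Phi$ or $\omega$. Replace each index by a $\theta$ in its row, and move contracted pairs together. This gives one monomial, with a sign determined by its exponents modulo 4.

For a $\Phi$ in slot $s$ of bilinear $i$, start with row $k+s$ empty. By (3), we must then apply $\sum_a\theta_{k+s}^a(\theta_i^a\pm\partial_i^a)$, up to a sign fixed by the degrees. By (4) below, this produces $O(1)$ monomials. Factors $\omega$ can be moved onto the slots at the cost of signs.

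An invariant form splits into parts even and odd under reflections of the directions. The even invariants are $\operatorname{ev}\mathcal A$, by fact (a) of the appendix. Since $\omega$ is odd under reflections, the invertible operator $\omega_1$ exchanges even and odd invariants. ∎

We keep one array for each set of slots carrying an $\omega$. Reading a term then takes $O(1)$ cell updates.

### Normal Ordering

Antisymmetrization has to exchange fermions between bilinears. We build all exchanges from

$$H_s=\sum_a\gamma_a^{(s)}\gamma_a^{(s+1)}.$$

Put $D_{ij}=\partial/\partial z_{ij}=-D_{ji}$ and $E_{ij}=\sum_lz_{il}D_{jl}$. The chain rule gives

$$\partial_j^a\operatorname{ev}f=\sum_l\theta_l^a\operatorname{ev}(D_{jl}f),\qquad\text{hence}\qquad\sum_a\theta_i^a\partial_j^a\operatorname{ev}f=\operatorname{ev}(E_{ij}f).\tag{4}$$

**Observation 2.** *Each $H_s$ is implemented by one sweep. With $j=i+1$,*

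$$H_{2i-1}=(-1)^{d_i}(n-2d_i),\qquad H_{2i}=z_{ij}+E_{ij}+E_{ji}+nD_{ij}+\sum_{l,l'}z_{ll'}D_{il'}D_{jl}.\tag{5}$$

*Proof.* The first formula is $\sum_a\gamma_a\gamma_S\gamma_a=(-1)^{|S|}(n-2|S|)\gamma_S$.

In the second, the factors $\eta_i$ from (3) cancel, leaving $\sum_a(\theta_i^a-\partial_i^a)(\theta_j^a+\partial_j^a)$. The summands with at most one derivative give $z_{ij}+E_{ij}+E_{ji}$. Applying (4) twice to $-\sum_a\partial_i^a\partial_j^a$ gives the rest. ∎

Let $P_s$ exchange the spinors $u_s$ and $u_{s+1}$.

**Observation 3.** *Both $P_s$ and $\omega_s\omega_{s+1}$ can be applied to an entire array in $O(n)$ sweeps.*

*Proof.* The $n$ summands of $H_s$ are commuting involutions. Their $p$-th elementary symmetric polynomial $K_p$ inserts $\sum_{|S|=p}\gamma_S\otimes\gamma_S$ in the two slots. Multiplying by one summand adds or removes one element of $S$. This gives the Krawtchouk recurrence (see [16])

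$$K_0=1,\qquad K_1=H_s,\qquad(p+1)K_{p+1}=H_sK_p-(n-p+1)K_{p-1}.\tag{6}$$

The definition of $K_n$ and the Fierz completeness relation give

$$\omega_s\omega_{s+1}=K_n,\qquad P_s=2^{-n/2}\sum_{p=0}^n\sigma(p)K_p.\tag{7}$$

So it suffices to run (6) on the array, keeping consecutive iterates and a running sum. ∎

Within a bilinear no recurrence is needed, since (1) gives

$$P_{2i-1}=\varepsilon\sigma(d_i),\qquad\omega_{2i-1}\omega_{2i}=(-1)^{d_i}.\tag{8}$$

Using $\omega_{s+1}=\kappa\,\omega_s(\omega_s\omega_{s+1})$, we merge the input arrays into a pair $(f_0,f_1)$, which stands for $\operatorname{ev}f_0+\omega_1\operatorname{ev}f_1$.

Let $\rho_s$ interchange the row labels $k+s$ and $k+s+1$. By (2), this is *minus* the exchange of $v_s$ and $v_{s+1}$. Hence $t_s=P_s\rho_s$ exchanges two slots and includes the Fermi sign.

For $s>1$, $t_s$ commutes with $\omega_1$ and acts in the same way on both arrays. For $s=1$, we have $P_1\omega_1=\omega_2P_1$, so

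$$t_1(f_0,f_1)=\bigl(t_1f_0,\ \kappa(-1)^{d_1}t_1f_1\bigr).\tag{9}$$

The coset decomposition of the symmetric group writes the antisymmetrizer as

$$\frac1{(2k)!}\,G_1G_2\cdots G_{2k-1},\qquad G_0=1,\quad G_s=1+t_sG_{s-1}.\tag{10}$$

Applying it takes $O(n)$ sweeps.

### Dimension-Dependent Identities

After (10), Observation 1 shows that $\operatorname{ev}f_0$ and $\operatorname{ev}f_1$ depend only on the input polynomial. The arrays themselves are still ambiguous by $\ker\operatorname{ev}$, which consists of the identities special to dimension $n$.

By fact (b), $R$ is a direct sum of inequivalent irreducible $GL_N$-modules $R_\lambda$, indexed by partitions with $\lambda_1=\lambda_2$, $\lambda_3=\lambda_4$, and so on. The next statement is a form of the second fundamental theorem of invariant theory (compare [13]). We include a short proof.

**Observation 4.** *The kernel of $\operatorname{ev}$ is $\bigoplus_{\lambda_1>n}R_\lambda$.*

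*Proof.* The map is $GL_N$-equivariant, so it suffices to test the highest weight vector of each $R_\lambda$. This vector has degree $\lambda_1$ in row 1, so it evaluates to zero if $\lambda_1>n$.

Suppose $\lambda_1\le n$. For a standard Gaussian vector $g\in\mathbb R^n$, Wick's formula gives

$$\operatorname{ev}\operatorname{Pf}(z_{ij})_{i,j\le2t}=\mathbb E\,(g\cdot\theta_1)\cdots(g\cdot\theta_{2t}).$$

Take an independent $g_c$ for each column $c$ of $\lambda$. The highest weight vector then evaluates to $\pm\mathbb E\prod_i\prod_{c\le\lambda_i}(g_c\cdot\theta_i)$. Its coefficient of $\prod_i\theta_i^1\cdots\theta_i^{\lambda_i}$ is

$$\pm\,\mathbb E\prod_i\det(g_c^a)_{a,c\le\lambda_i}.$$

The determinants occur in equal pairs and are almost surely nonzero. So this coefficient is nonzero. ∎

Let $\Pi$ be the projection onto $\bigoplus_{\lambda_1\le n}R_\lambda$ along the kernel. It preserves all row degrees, so it acts on $\mathcal A$. We can apply it without constructing any of the $R_\lambda$.

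**Observation 5.** *The projection $\Pi$ can be applied in $O(n)$ sweeps, using $O(1)$ arrays.*

*Proof.* By fact (c), there is a monic polynomial $C(x)$ of degree $N$ with commuting operator coefficients, which acts on $R_\lambda$ as

$$\prod_{i=1}^N(x-\ell_i),\qquad \ell_i=\lambda_i+N-i.$$

Each coefficient is a fixed polynomial in the $E_{ij}$ that preserves row degrees. It therefore costs one sweep.

Elements of $\mathcal A$ have degree at most $e=k(n+2)/2$. So the relevant $\ell_i$ lie in $\{0,\dots,e+N-1\}$. Let $q$ be the interpolation polynomial on this set with value $0$ below $n+N$ and value $1$ from $n+N$ on. It has degree $O(n)$ and takes $O(n^2)$ operations to find.

Let $B$ be the $N\times N$ companion matrix of $C$, whose entries are operators, and put $Q=\sum_jq(B)_{jj}$. On $R_\lambda$, the operator $Q$ is the scalar $\sum_iq(\ell_i)$. This scalar is $0$ if $\lambda_1\le n$, and lies in $\{1,\dots,N\}$ otherwise. Therefore

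$$\Pi=\prod_{j=1}^N\left(1-\frac Qj\right)\quad\text{on }\mathcal A.$$

To compute $q(B)_{jj}f$, form the vector of $N$ arrays with $f$ in position $j$ and zeros elsewhere. Apply $q(B)$ by Horner's rule and read off position $j$. Each of the $O(n)$ steps takes $O(1)$ sweeps. ∎

The complete algorithm is:

1. Accumulate the terms, by Observation 1.
2. Merge the arrays into $(f_0,f_1)$, by (7).
3. Antisymmetrize, by (10).
4. Return $(\Pi f_0,\Pi f_1)$.

The output equals the input as a polynomial and depends only on that polynomial. Step 1 costs $O(\tau)$, and the others cost $O(n)$ sweeps. This proves the first part of Theorem 1.

### D=11 Quartic Terms

For $k=2$, an explicit rewriting rule can replace step 4. Every monomial has the form

$$f=z_{12}^p\prod_{\alpha\in I}z_{1\alpha}\prod_{\beta\in J}z_{2\beta}\cdot w,$$

where $w$ pairs up the remaining vector rows. We call $(I,J,w)$ its *pattern*, and put $r=|I|+|J|$. There are $3$, $24$ and $16$ patterns with $r=0$, $2$ and $4$, so 43 in all. Formula (5) becomes

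$$H_2f=\Bigl(z_{12}+\frac{p(n-r-p+1)}{z_{12}}+\sum_{\alpha\in I}\frac{z_{2\alpha}}{z_{1\alpha}}+\sum_{\beta\in J}\frac{z_{1\beta}}{z_{2\beta}}+\sum_{\alpha\in I,\,\beta\in J}\frac{z_{\beta\alpha}}{z_{1\alpha}z_{2\beta}}\Bigr)f.\tag{11}$$

This has at most ten summands.

**Observation 6.** *The $43n-69$ monomials with $p+r\le n$ evaluate to a basis of $\operatorname{ev}\mathcal A$. Whenever $p+r>n$,*

$$\sum_\mu\frac{z_{12}^{p+|\mu|}}{(p+|\mu|)!}\prod_{(\beta,\alpha)\in\mu}z_{\beta\alpha}\prod_{\alpha\in I\text{ unmatched}}z_{1\alpha}\prod_{\beta\in J\text{ unmatched}}z_{\beta2}\ \in\ \ker\operatorname{ev},\tag{12}$$

*where $\mu$ runs over the partial matchings between $J$ and $I$.*

*Proof.* Put $X=\theta_1+\sum_{\beta\in J}\theta_\beta$ and $Y=\theta_2+\sum_{\alpha\in I}\theta_\alpha$. Since $X$ has $n$ anticommuting components, $(X\cdot Y)^{p+r}=0$. The part linear in every row of $I\cup J$ is $(p+r)!$ times the evaluation of (12).

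Multiplied by $w$, relation (12) rewrites $f$ as at most six monomials with smaller $r$. So the monomials with $p+r\le n$ span. Their number is $3(n+1)+24(n-1)+16(n-3)=43n-69$.

For independence, take a nontrivial combination of them, and choose a monomial $f$ in it with maximal $r$. Assign distinct directions to the rows in $I\cup J$ and to the pairs in $w$. Choose a set $Z$ of $p$ directions avoiding those of $I\cup J$. Let $S_1$ consist of $Z$ and the directions of $I$, and $S_2$ of $Z$ and the directions of $J$.

The resulting bit matrix has coefficient $\pm p!$ in $\operatorname{ev}f$. Any monomial contributing to it can only pair vector rows that $w$ pairs. By maximality of $r$, it has exactly the pairs of $w$. Then $S_1$ and $S_2$ force the same $I$, $J$ and $p$. So only $f$ contributes, and the combination does not vanish. ∎

We can now count the cost for $n=10$. An array has at most $43\cdot11=473$ cells. Using (8), move all factors $\omega$ to slots 2 and 3 while reading the terms. This gives four input arrays, which merge as

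$$g+\omega_2g_2+\omega_3g_3+\omega_2\omega_3g_{23}=(g+K_{10}g_{23})+\omega_2(g_2+\kappa K_{10}g_3).$$

Here $K_{10}$ belongs to $H_2$, and (8) converts $\omega_2$ to $\omega_1$.

The merge uses two runs of (6). The product (10) applies $t_2$ twice to each of two arrays, which makes four more runs. One run has ten steps, each with at most $10+3$ multiply-adds per cell. The six runs therefore cost at most

$$6\cdot10\cdot13\cdot473=368{,}940$$

multiply-adds. Signs, relabelings, sums and rule (12) add fewer than $25\cdot946$, so the total is below $4\times10^5$. Four arrays hold data and four serve as workspace, making 3,784 cells. This completes the proof of Theorem 1.

For comparison, the example term in Eq. (3) of [3] is

$$-\tfrac12\,\bar\Psi^a\Gamma^{0b}\Psi^c\ \bar\Psi^d\Gamma^{de0abc}\Psi^e\quad\longleftrightarrow\quad-\tfrac12\,z_{12}z_{23}z_{24}z_{25}z_{26}.$$

Explicit enumeration produces $10\cdot9\cdot8\cdot7\cdot6\cdot32^2$ nonzero summands for it.

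| | Method of [3] | This work |
|---|---|---|
| Updates for the example term | 30,965,760 | 1 |
| One-time final processing | scan of all cells | under 400,000 multiply-adds |
| Coefficient cells in use | 428,761,520 | 3,784 |
| Cells holding the result | 428,761,520 | 722 |

By Theorem 3, the possible results fill a 38-dimensional subspace. So some 38 of the 722 cells determine the rest. We do not list such a choice here.

## Other computational aspects

**Recovering explicit coefficients.** Any entry of the array of [3] can be read from the normal form. The coefficient of $\Psi_{aA}\Psi_{bB}\Psi_{cC}\Psi_{dD}$ is 24 times the corresponding component of the antisymmetrized form.

In the basis of [3], $(\gamma_S)_{AB}\ne0$ exactly when $A\oplus B=x(S)$, where $\oplus$ is XOR and $x:\mathbb F_2^{10}\to\mathbb F_2^5$ is linear. The map $x$ is onto, because the $\gamma_S$ span all matrices. So 32 sets $S_1$ contribute in (2). Every direction occurs an even number of times, which forces $S_2=S_1\oplus\{a\}\oplus\{b\}\oplus\{c\}\oplus\{d\}$. Each pattern then contributes at most one cell, with weight $\pm p!$. One coefficient thus needs at most $2\cdot32\cdot43=2752$ look-ups.

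**Sextic terms.** For $n=10$ and $k=3$, there are $15+405+1215+729=2364$ patterns. There are 381 triples of exponents with pairwise sums at most 10. The result fits into $2\cdot2364\cdot381\approx1.8\times10^6$ cells, in place of $1.4\times10^{12}$.

**Exactness.** The algorithm uses only rational constants. Each of its $O(n)$ sweeps has multipliers of polynomial size, and the coefficients of $q$ have $O(n\log n)$ bits over a common denominator. Cells therefore need $O(n\log n)$ bits beyond those of the accumulated input, also taken over a common denominator.

**Other dimensions and fields.** The asymptotic bounds of Theorem 1 extend as follows.

- Signature disappears after complexification, and Weyl projectors are combinations of $1$ and $\omega$.
- In dimension $n+1$, the last gamma matrix is a multiple of $\omega$. An antisymmetrized product contains it at most once, so each term splits into $O(1)$ terms in dimension $n$. The component $\Psi_{n+1}$ becomes a second field.
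- With a fixed number of fields, sort the slots by field using Observation 3, and antisymmetrize within each field. Each vector index of a field, and each free vector index, gets its own row.

**Limitations.** The input must be covariant, whereas the code of [3] also accepts arbitrary index sums. Explicit Levi-Civita tensors must first be expressed through $\omega$. As in [3], the fermions anticommute, so quantum ordering corrections are not included. The implied constants grow quickly with $k$.

## Conclusion

Recording contraction counts in place of index values keeps the main benefit of an explicit calculation, namely that every identity is detected. It also removes the exponential dependence on the dimension. For each fixed number of fermions, the number of cells is optimal up to a constant, and the final processing exceeds it by a factor $O(n)$. Whether that factor can be made logarithmic remains open.

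## Appendix: Basic Concepts and Counting

### Classical Invariant Theory

We use three standard facts.

(a) The $O(n)$-invariants of the exterior algebra on the $\theta_i^a$ are generated by the elements $\sum_a\theta_i^a\theta_j^a$ [13].

(b) The ring $R=\operatorname{Sym}(\Lambda^2\mathbb C^N)$ is the multiplicity-free sum of the irreducible $GL_N$-modules whose partitions $\lambda$ have only even column lengths. A highest weight vector of $R_\lambda$ is the product of the Pfaffians $\operatorname{Pf}(z_{ij})_{i,j\le 2t}$ over the column lengths $2t$. Its degree is $|\lambda|/2\ge\lambda_1$ [13].

(c) Define the Capelli determinant

$$C(x)=(-1)^N\sum_{\pi\in S_N}\operatorname{sgn}\pi\prod_{j=1}^N\bigl(E_{\pi(j),j}+(N-j-x)\delta_{\pi(j),j}\bigr),$$

with factors ordered by increasing $j$. Its coefficients are central. On the irreducible module of highest weight $\lambda$, it acts as $\prod_j(x-\lambda_j-N+j)$ [17].

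### How Many Cells Are Necessary

Observation 1 gives the spanning statement and the upper bound in Theorem 2. For distinguishable spinors, growth of order $n^m$ follows from the duality of [14], [15]. We must show that it survives Fermi statistics. The reason is that forms with short gamma matrices are almost orthogonal to their Fierz rearrangements.

Use the standard Hermitian product on components. By Schur's lemma, we can scale the matrix of the spinor form to be unitary. Call a form *short* if it involves only sets with $|S_i|\le n/10$ in (2). By the entropy bound on binomial sums, the number $b$ of such sets is at most $2^{0.47n}$. Let $W\subset S_{2k}$ be the stabilizer of the pairing $\{1,2\},\{3,4\},\dots$ of the slots.

*Claim. For large $n$, a nonzero short form $X$ that is antisymmetric under $W$ has nonzero antisymmetrization.*

Take $\pi\notin W$. Some slot has different partners in $X$ and in $\pi X$. Let $A$ be the spinor index of this slot, and let $B$ and $C$ be those of its two partners.

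By trace orthogonality of the $\gamma_S$, the form $X$ is an orthogonal sum of at most $b$ tensors $X'=U_{AB}G_{C\dots}$ with $U$ unitary. Likewise, $\pi X$ is an orthogonal sum of at most $b$ tensors $X''=V_{AC}G'_{B\dots}$ with $V$ unitary. In $\langle X',X''\rangle$, summing over $A$ leaves the unitary matrix $U^\dagger V$. Hence

$$|\langle X',X''\rangle|\le\|G\|\,\|G'\|=2^{-n/2}\|X'\|\,\|X''\|.$$

Summing and using Cauchy-Schwarz gives

$$|\langle X,\pi X\rangle|\le b\,2^{-n/2}\|X\|^2\le2^{-0.03n}\|X\|^2.$$

Therefore

$$\Bigl|\Bigl\langle X,\sum_{\pi\in S_{2k}}\operatorname{sgn}(\pi)\,\pi X\Bigr\rangle\Bigr|\ge\bigl(|W|-(2k)!\,2^{-0.03n}\bigr)\|X\|^2,$$

which is positive for large $n$. This proves the claim.

It remains to construct $\Omega(n^m)$ independent short forms that are antisymmetric under $W$. Contract the two vector indices within each bilinear. Multiply by a monomial in the $z_{ij}$ with $i,j\le k$, of degree at most $n/10$. Require all $d_i\equiv2\pmod4$ if $\varepsilon=1$, and all $d_i\equiv0\pmod4$ if $\varepsilon=-1$.

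By (8), these forms change sign under the exchange within any bilinear. They are linearly independent, because Observation 4 and fact (b) show that $\operatorname{ev}$ is injective in degrees up to $n$. Permutations of whole bilinears are even, and they send these monomials to monomials up to sign.

For $k=2$, the forms $z_{12}^p$ have even $p$ and are already symmetric in the two bilinears. There are $\Omega(n)$ of them.

For $k\ge3$, start from $z_{12}z_{23}\cdots z_{k1}$ if $\varepsilon=1$, and from $1$ otherwise. Multiply by $\prod_{i<j\le k}z_{ij}^{4x_{ij}}$ with $0\le x_{ij}\le n/(50m)$. For large $n$, this gives $\Omega(n^m)$ admissible monomials.

Each equation $d_i=d_j$ is a nontrivial linear condition on the $x_{ij}$. So all but $O(n^{m-1})$ of these monomials have distinct degrees $d_1,\dots,d_k$. Such a monomial has $k!$ different images, and its symmetrization over the bilinears is nonzero. Different orbits give independent forms. By the claim, antisymmetrization is injective on their span. This proves Theorem 2. ∎

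### The Number of Quartic Terms

The number $\mathcal N_2(n)$ is the average trace of the group $S_4=\langle t_1,t_2,t_3\rangle$ on the two copies of $\operatorname{ev}\mathcal A$. By (8), (11) and (12), these operators never increase $r$ in the basis of Observation 6. When taking traces, we may therefore ignore all contributions that lower $r$.

Identify $z_{12}^p/p!$ with the sum of all strings of $n-r$ bits having $p$ ones. Append one bit for each row of $I\cup J$, equal to 1 for $I$ and 0 for $J$. By (11), $H_2$ becomes the sum of the bit flips on these $n$ bits. The operators $\rho_s$ permute the appended bits and relabel $w$.

On an eigenspace of $H_2$, we have $\sum_p\mathrm i^pK_p=2^{n/2}e^{\mathrm i\pi H_2/4}$. Also $\sigma(p)=c\,\mathrm i^p+\bar c\,(-\mathrm i)^p$ with $c=(1-\mathrm i)/2$. So (7) becomes

$$P_2=c\,U^{\otimes n}+\bar c\,\bar U^{\otimes n},\qquad U=\frac1{\sqrt2}\begin{pmatrix}1&\mathrm i\\ \mathrm i&1\end{pmatrix}.\tag{13}$$

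Since $d_1=p+|I|$ and $d_2=p+|J|$, formula (8) gives

$$P_3=\varepsilon\sigma(p+|J|),\qquad P_1P_3=(-1)^{(|I|-|J|)/2}.$$

By (9), summing over the two copies contributes a factor $2$ for words without $t_1$. It contributes $1+\kappa(-1)^{d_1}$ for words with a single, leading $t_1$.

For a $2\times2$ matrix $g$, let $h_j(g)$ be its trace on the $j$-th symmetric power. A cycle of $l$ appended bits, each acted on by $g$, contributes $\operatorname{tr}g^l$. We treat the five conjugacy classes in turn.

**Identity.** The trace is $2(43n-69)$.

**Transposition $t_3$.** A pattern is fixed up to sign only if the two exchanged rows are attached to the same bilinear or are paired with each other. The two choices of bilinear cancel, since $\sigma(d+2)=-\sigma(d)$. Pairing gives a sign $-1$. The other two rows are then paired or attached, so the trace is

$$-2\varepsilon\Bigl(\sum_{p=0}^n\sigma(p)+2\sum_{p=0}^{n-2}\sigma(p+1)\Bigr)=-2\varepsilon(1-2\kappa).$$

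**Double transposition $t_1t_3$.** For $r=0,2,4$, there are $3,4,4$ fixed patterns. All have even $|I|$ and total sign $+1$; for $r=2$, the signs from $w$ and from $P_1P_3$ cancel. Each contributes

$$\sum_{p=0}^{n-r}\bigl(1+\kappa(-1)^p\bigr)=n-r+1+\kappa.$$

The trace is $11n-13+11\kappa$.

**Three-cycle $t_2t_3$.** No nonempty pairing $w$ is fixed, so only $r=4$ contributes. Expand $P_2$ by (13), and write $P_3=\varepsilon\bigl(c\,\mathrm i^{d_2}+\bar c\,(-\mathrm i)^{d_2}\bigr)$.

The operator $U^{\otimes n}(\pm\mathrm i)^{d_2}$ acts on each bit by $U\operatorname{diag}(1,\pm\mathrm i)$ or $U\operatorname{diag}(\pm\mathrm i,1)$. Each of these is $e^{\pm\mathrm i\pi/4}$ times a matrix $g$ of trace 1 and determinant 1. Such a matrix has $\operatorname{tr}g^3=-2$ and $h_{n-4}(g)=\nu$. The trace is

$$2\varepsilon\cdot(-2\nu)\cdot2\operatorname{Re}\bigl(c^2e^{\mathrm i\pi n/4}+|c|^2e^{-\mathrm i\pi n/4}\bigr)=-4\varepsilon^2\nu=-4\nu.$$

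**Four-cycle $t_1t_2t_3$.** The contributions come from $r=4$ and from one pairing with $r=0$, which has sign $-1$. By cyclicity of the trace, we may move $P_3$ next to $P_1$. The operator becomes $\bigl((-1)^{|I|}+\kappa(-1)^p\bigr)P_2$ times the relabeling.

Put $U'=\operatorname{diag}(1,-1)\,U$. The eigenvalues of $U$ are $e^{\pm\mathrm i\pi/4}$, and those of $U'$ are $\pm1$. Thus

$$h_n(U)=-h_{n-4}(U)=\varepsilon,\qquad h_n(U')=h_{n-4}(U')=1,\qquad\operatorname{tr}U^4=-2,\qquad\operatorname{tr}U'^4=2.$$

These values are real, and $c+\bar c=1$. The trace is

$$-\bigl(h_n(U)+\kappa h_n(U')\bigr)+h_{n-4}(U)\operatorname{tr}U'^4+\kappa h_{n-4}(U')\operatorname{tr}U^4=-3(\varepsilon+\kappa).$$

Weighting the five traces by the class sizes $1,6,3,8,6$ and dividing by 24 proves Theorem 3. ∎

As an independent check, take $n=4$, where $\mathrm{Spin}(4)=SU(2)\times SU(2)$. One chiral half of $\Psi$ is $(\mathbf 3+\mathbf 1,\mathbf 2)$. Its fourth exterior power has two singlets, and its exterior square is

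$$2(\mathbf 3,\mathbf 3)+(\mathbf 5,\mathbf 1)+(\mathbf 3,\mathbf 1)+2(\mathbf 1,\mathbf 1).$$

Pairing this with its mirror image gives eight singlets. The total is $2+2+8=12$, as the formula predicts.
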